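# A short proof that the Möbius ladder is the only graph with cyclic defect or excess

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delorme and Pineda-Villavicencio proved that for each odd $d\ge5$ there are finitely many graphs of degree $d$ with cyclic defect or cyclic excess, with an asymptotic bound of $O(\frac{64}{3}d^{3/2})$ on their number. We give a short elementary proof that the number is zero. The same argument covers every degree $d\ge3$ and proves their conjecture that the Möbius ladder on 8 vertices is the only non-trivial graph with cyclic defect or excess. The idea is that if a graph commutes with a cycle on its vertex set, then its edges come from rotations and reflections of that cycle.

## 1. Statement and previous work

Graphs are finite and simple, and $x\sim y$ means that $x$ and $y$ are adjacent. Throughout, $d\ge3$ and $k\ge2$. The Moore bound is
$$M=1+d\sigma,\qquad\text{where }\ \sigma=1+(d-1)+\dots+(d-1)^{k-1}\ge3 .$$
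A graph on $n$ vertices has *defect 2* if it has maximum degree $d$, diameter $k$ and $n=M-2$. It has *excess 2* if it has minimum degree $d$, girth $2k+1$ and $n=M+2$.

Such graphs are $d$-regular. In the first case, a vertex of smaller degree would have at most $M-\sigma<n$ vertices within distance $k$. In the second, a vertex of larger degree would have at least $M+\sigma>n$.

Define polynomials by
$$G_0(z)=1,\qquad G_1(z)=z+1,\qquad G_{m+1}(z)=zG_m(z)-(d-1)G_{m-1}(z).$$
Let $A$ be the adjacency matrix of the graph and $J$ the all-ones matrix. Let $B$ be the adjacency matrix of the cycle on $\mathbb Z_n$ that joins $x$ to $x\pm1$. Following [1], the defect or excess is *cyclic* if the vertices can be labelled by $\mathbb Z_n$ so that
$$G_k(A)=J+\varepsilon B, \tag{1}$$
where $\varepsilon=1$ for defect and $\varepsilon=-1$ for excess.

The *Möbius ladder on 8 vertices* is the 8-cycle together with its four long diagonals.

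**Theorem.** *Let $d\ge3$ and $k\ge2$. No graph has cyclic excess. The only graph with cyclic defect is the Möbius ladder on 8 vertices, for which $d=3$ and $k=2$.*

### Previous results

The main theorem of Delorme and Pineda-Villavicencio [1, Section 4.4] states that there are finitely many graphs of odd degree $d\ge5$ with cyclic defect or excess, with the asymptotic bound $O(\frac{64}{3}d^{3/2})$. Its proof uses Chebyshev polynomials, a partly computer-assisted case analysis of cosines of small algebraic degree, and a count of quadratic algebraic integers. They also settled $d=3$, $d=7$ and several further families, and they conjectured the Theorem above.

The defect half of the conjecture is known. Fajtlowicz [2] settled $k=2$, and Miller [7] settled $k\ge3$ in a short note.

For the excess half, further cases follow from work on arbitrary graphs of excess 2.

- Kovács [6] excluded girth 5 for certain degrees.
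- Garbe excluded girth 9 for odd degrees [4], and girths 7 and 11 for large degrees [5].
- Filipovski and Alam [3] showed, using [5] and a computer, that the McGee graph is the only example of girth 7. Its excess is not cyclic.

To my knowledge, the excess half has remained open, and the argument in [1] has been the only proof of the finiteness theorem for cyclic excess.

### What is new

We exclude cyclic excess for every degree $d\ge3$ and every odd girth at least 5. The same proof classifies cyclic defect, so it recovers the results of Fajtlowicz and Miller without using them. In particular it proves the main theorem of [1], with the bound replaced by $0$ and with no parity condition on $d$.

The proof consists of one telescoping sum, one parity argument and one explicit 4-cycle. It needs no algebraic number theory, no eigenvalue estimates and no computer, and it does not depend on any cited result.

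## 2. Two standard consequences of the definition

Suppose that a $d$-regular graph satisfies (1).

**Fact 1.** $AB=BA$.

Indeed, $A$ commutes with $G_k(A)$, and $AJ=JA=dJ$.

**Fact 2.** *If two different paths of length at most $k$ join $x$ to $y$, then $\varepsilon=1$ and $y-x=\pm1$.*

This follows from (1), because the $(x,y)$ entry of $G_k(A)$ counts the non-backtracking walks of length at most $k$ from $x$ to $y$. (A walk is *non-backtracking* if it never immediately reverses an edge.)

For completeness we recall the proof of this count. Let $W_j$ be the matrix counting non-backtracking walks of length $j$. Prepend an edge to such a walk, and separate the results according to whether they backtrack. This gives
$$AW_0=W_1,\qquad AW_1=W_2+dW_0,\qquad AW_j=W_{j+1}+(d-1)W_{j-1}\quad(j\ge2).$$
Adding these equations shows that $S_m=W_0+\dots+W_m$ satisfies $AS_m=S_{m+1}+(d-1)S_{m-1}$ for $m\ge1$. Since $S_0=I$ and $S_1=A+I$, we get $S_m=G_m(A)$.

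## 3. The proof

**Lemma.** *Suppose that the adjacency matrix $A$ of a graph on $\mathbb Z_n$ commutes with $B$. Then every neighbour $c$ of $0$ has at least one of the following properties:*

- *(rotation) $x\sim c+x$ for all $x$;*
- *(reflection) $x\sim c-x$ for all $x$.*

*Proof.* Write $a(x,y)$ for the entries of $A$. The equation $BA=AB$ says that
$$a(x-1,y)+a(x+1,y)=a(x,y-1)+a(x,y+1). \tag{2}$$
For integers $s,t$ put $f(s,t)=a(s+t,\;c+s-t)$. At $(x,y)=(s+t+1,\;c+s-t)$, equation (2) reads
$$f(s,t)+f(s+1,t+1)=f(s,t+1)+f(s+1,t).$$
Sum this over $0\le s<p$ and $0\le t<q$, where $p,q$ are any positive integers. The sum telescopes to
$$f(0,0)+f(p,q)=f(p,0)+f(0,q).$$
Since $f(0,0)=1$ and $f(p,q)\ge0$, we obtain
$$a(p,c+p)+a(q,c-q)\ge1\qquad\text{for all }p,q\in\mathbb Z_n .$$
So if $p\not\sim c+p$ for some $p$, then $q\sim c-q$ for every $q$. ∎

*Proof of the Theorem.* Consider a graph with cyclic defect or excess, labelled as in (1). By Fact 1, the Lemma applies.

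**Step 1: some neighbour of $0$ has the rotation property.**

Otherwise $x\sim c-x$ for every vertex $x$ and every neighbour $c$ of $0$. There are no loops, so no such $c$ has the form $2x$. Hence $n$ is even and every such $c$ is odd.

The $d$ vertices $c-x$ are all the neighbours of $x$, and their parity is opposite to that of $x$. The vector $u$ with $u_x=(-1)^x$ therefore satisfies
$$Au=-du,\qquad Bu=-2u,\qquad Ju=0 .$$
Applying (1) to $u$ gives $|G_k(-d)|=2$. But the recurrence gives $G_k(-d)=(1-d)^k$, whose absolute value is at least $4$. This is a contradiction.

**Step 2: there is a 4-cycle.**

By Step 1, we can fix $c$ such that $x\sim x+c$ for all $x$. Then also $x\sim x-c$ for all $x$.

Let $b$ be any neighbour of $0$ other than $\pm c$. There is at least one, since $d\ge3$. By the Lemma there is a sign $\delta\in\{1,-1\}$ such that $x\sim b+\delta x$ for all $x$. Thus, for each $e\in\{c,-c\}$,
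$$0\;\sim\; e\;\sim\; b+\delta e\;\sim\; b\;\sim\;0. \tag{3}$$
Consecutive vertices in (3) are distinct because they are adjacent. Opposite vertices are distinct because $b\ne\pm c$. So (3) is a 4-cycle.

This rules out cyclic excess, which requires girth at least 5. It also rules out $k\ge3$. Indeed, the 4-cycle joins $0$ to each of its three other vertices by two paths of length at most 3. If $k\ge3$, Fact 2 would put all three vertices in $\{1,-1\}$.

**Step 3: the remaining case.**

We now have cyclic defect with $k=2$, so $n=d^2-1$. By (3), two paths of length 2 join $b$ to each of $c$ and $-c$. Fact 2 gives
$$b-c,\ b+c\in\{1,-1\}.$$
These two residues are equal or opposite, so $2c=0$ or $2b=0$. Since $b,c\neq0$, it follows that $n=2h$ is even, that one of $b,c$ equals $h$, and that the other equals $h\pm1$.

As $b$ was an arbitrary neighbour of $0$ other than $\pm c$, every neighbour of $0$ lies in $\{h-1,h,h+1\}$. Hence $d=3$, $n=8$, and the neighbours of $0$ are $3,4,5$.

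Rotating the labels preserves (1), so any vertex can play the role of $0$. The neighbours of each $x$ are therefore $x+3$, $x+4$ and $x+5$. This is the Möbius ladder: the steps $\pm3$ form an 8-cycle, and the step $4$ gives its long diagonals.

Conversely, in this graph the non-backtracking walks from $0$ of lengths $0$, $1$ and $2$ end at
$$0;\qquad 3,4,5;\qquad 6,7,7,1,1,2 .$$
The vertices $\pm1$ occur twice and all others once. By rotational symmetry, the graph has diameter 2 and satisfies (1) with $\varepsilon=1$. ∎

## 4. Remarks

**Sources of the ideas.** Facts 1 and 2 are standard. The commutation relation and the alternating vector $u$ both appear in [1], where they are used to study eigenspaces. The simplification here comes from reading $AB=BA$ entry by entry and using that the entries of $A$ are $0$ or $1$.

Equation (2) is the discrete wave equation, and its summed form is the classical parallelogram rule. See [8] for the related theory of Toeplitz-plus-Hankel matrices. The 4-cycle (3) is the familiar one in Cayley graphs of cyclic and dihedral groups.

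**Why Step 1 is needed.** Commutation alone does not force a 4-cycle. Join $x,y\in\mathbb Z_{14}$ when $x+y\in\{1,3,7\}$. The adjacency matrix is a sum of three reflections, so it commutes with $B$. The graph is the Heawood graph, which has girth 6.
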